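\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\CA{\mathcal A}
\def\CB{\mathcal B}
\def\CE{\mathcal E}
\def\CH{\mathcal H}
\def\CS{\mathcal S}
\def\bv{\mathbf v}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Random multiplicative functions on sparse sets]{The sharp size threshold in the central limit theorem for random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

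\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function. Soundararajan and Xu proved that $\sum_{n\in\CA}f(n)$ is asymptotically Gaussian if $\CA\subset[1,N]$ has asymptotically minimal multiplicative energy and at least $N\exp(-\frac13\sqrt{\log N\log\log N})$ elements. We show that it is enough for $|\CA|$ to exceed every fixed power of $\log N$, and that no fixed power suffices. For sets of square-free integers one needs only $|\CA|\to\infty$. The positive results come from a theorem with no size hypothesis, which confines any non-Gaussian behavior to a multiplicative group of bounded rank. We also show that the threshold in the Rademacher model is far larger.
\end{abstract}
\maketitle

\section{Introduction}

A Steinhaus random multiplicative function is a completely multiplicative function $f$ whose values at the primes are independent and uniform on the unit circle. For a finite set $\CA$ of natural numbers, put
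$$
Z_\CA=\frac1{\sqrt{|\CA|}}\sum_{n\in\CA}f(n).
$$
We say that a sequence of sets $\CA$ \emph{satisfies the central limit theorem} if $Z_\CA$ converges in distribution to a standard complex Gaussian, whose real and imaginary parts are independent centered normal variables of variance $\frac12$. Multiplicative relations among the elements of $\CA$ can prevent this. When $\CA$ consists of all the integers up to $N$, Harper \cite{HarperLow} showed that $Z_\CA$ tends to $0$ in probability, and Gorodetsky and Wong \cite{GW} found the non-Gaussian limit of the correctly rescaled sum.

The simplest such relations are counted by the multiplicative energy
$$
E_\times(\CA)=\#\{(m_1,m_2,n_1,n_2)\in\CA^4:\ m_1m_2=n_1n_2\}.
$$
The $2|\CA|^2-|\CA|$ solutions with $\{m_1,m_2\}=\{n_1,n_2\}$ are called diagonal, and $\CA$ is a \emph{multiplicative Sidon set} if there are no others. Soundararajan and Xu \cite[Theorem 1.1]{SX} proved that $\CA\subset[1,N]$ satisfies the central limit theorem if it has a subset $\CS$ with
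\begin{equation}\label{energy}
|\CS|=(1+o(1))|\CA|,\qquad E_\times(\CS)=(2+o(1))|\CS|^2,
\end{equation}
and if in addition
\begin{equation}\label{oldsize}
|\CA|\ge N\exp\big(-\tfrac13\sqrt{\log N\log\log N}\big).
\end{equation}
Following Harper \cite{Harper}, they group the terms by their largest prime factor and apply McLeish's martingale central limit theorem \cite{McLeish}. The purpose of \eqref{oldsize} is to make each group negligible, and \cite[Corollary 3.2]{SX} assumes this directly instead.

This criterion and its weighted form have since been used to treat all short intervals \cite{HSX}, random dense sets \cite{Xu} and Piatetski-Shapiro sequences \cite{ZZ}, and have been carried over to function fields \cite{FF}. These works retain the decomposition by the largest prime factor. Since $N^{1-o(1)}$ integers up to $N$ can share their largest prime factor, a size condition can make the groups negligible only for sets of size $N^{1-o(1)}$. We know of no earlier result showing that \eqref{energy} suffices for all sets of size $N^{0.99}$, say. Our main result identifies the size condition that is really needed.

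\begin{theorem}\label{main}
Let $\CA=\CA_N$ be a set of integers in $[1,N]$ with
\begin{equation}\label{newsize}
\frac{\log|\CA|}{\log\log N}\to\infty\qquad\text{as }N\to\infty.
\end{equation}
If $\CA$ has a subset $\CS$ satisfying \eqref{energy}, then $\CA$ satisfies the central limit theorem.
\end{theorem}

Condition \eqref{newsize} cannot be weakened, even when the energy is exactly minimal.

\begin{theorem}\label{sharp}
For every fixed $K\ge1$ there are constants $c,C>0$ and, for all large $N$, multiplicative Sidon sets $\CA_N\subset[1,N]$ with $|\CA_N|\ge(\log N)^K$, such that
$$
\liminf_{N\to\infty}\P(|Z_{\CA_N}|\ge\lambda)\ge c\lambda^{-C}
$$
for every sufficiently large $\lambda$. In particular, no subsequence of these sets satisfies the central limit theorem.
\end{theorem}

The threshold is explained by the \emph{rank} of a set of natural numbers, by which we mean the rank of the multiplicative group it generates. Theorem~\ref{general} below allows arbitrary coefficients and has no size hypothesis. For a Sidon set and any $R>0$, it says that $Z_\CA$ behaves like the contribution of a subset of rank at most $R$ plus an independent Gaussian, with an error $O(R^{-1/2})$. A subset of $[1,N]$ of rank $R$ has at most $(1+\log N/\log2)^R$ elements, and this leads to \eqref{newsize}.

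The same argument gives a rate of convergence. It also shows that $N$ matters only through the size of the exponents in the prime factorizations.

\begin{corollary}\label{kfree}
Let $k\ge2$ be an integer, and let $\CA$ be a finite set of at least two natural numbers, none divisible by the $k$-th power of a prime. Suppose that $E_\times(\CA)\le(2+\epsilon)|\CA|^2$ with $\epsilon\ge0$. Then for all real $t_1,t_2$, with $t^2=(t_1^2+t_2^2)/2$,
$$
\E\big[e^{it_1\re Z_\CA+it_2\im Z_\CA}\big]=e^{-t^2/2}+O\Big((1+t^2)\Big(\epsilon+\frac{\log k}{\log|\CA|}\Big)^{1/2}\Big),
$$
where the implied constant is absolute. In particular, sets of square-free integers obeying \eqref{energy} satisfy the central limit theorem as soon as $|\CA|\to\infty$.
\end{corollary}

The asymptotic formula for the energy may also be replaced by an upper bound for representation functions. Let $g(\CA)$ be the least integer $g$ such that, for every rational $q\neq1$, each of the equations $mn=q$ and $m/n=q$ has at most $g$ solutions $(m,n)\in\CA^2$. Sidon sets have $g(\CA)\le2$.

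\begin{corollary}\label{reps}
Let $\CA\subset[1,N]$ have at least two elements, and suppose that $g(\CA)=o(\log|\CA|/\log\log N)$. Then $\CA$ satisfies the central limit theorem.
\end{corollary}

Our last application is to arbitrary subsets of a short interval. Here the size condition again disappears, and we can determine exactly when the energy condition may be dropped as well.

\begin{corollary}\label{short}
Let $x\to\infty$, and consider sets of integers $\CA\subset[x,x+y]$ with $|\CA|\to\infty$.

(1) If $y\le x^{1-\delta}$ for a fixed $\delta>0$, then every such $\CA$ obeying \eqref{energy} satisfies the central limit theorem.

(2) If $y=O(\sqrt x)$, then every such $\CA$ satisfies the central limit theorem.

(3) If $y/\sqrt x\to\infty$, then some such $\CA$ does not.
\end{corollary}

For the sets in Theorem~\ref{main} it can happen that every prime which occurs divides half of the elements (see Remark~\ref{noorder}). No ordering of the primes then yields small martingale differences. Instead we move all the $f(p)$ at once along a Brownian motion, which produces a continuous martingale. The covariance of the motion is at our disposal, and we choose it so that most pairs of elements of $\CA$ have nearly orthogonal exponent vectors.

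Both steps have antecedents. The use of a continuous martingale to pass from fourth moments to normality goes back to Nualart and Peccati \cite{NP}, in a fixed Wiener chaos; Ledoux \cite{Ledoux} extended their theorem to suitable eigenfunctions of diffusion operators. Closest to our argument is the work of Meckes \cite{Meckes}. She used Stein's method to prove approximate normality for random combinations of characters of a flat torus, when the frequencies are nearly orthogonal and of nearly equal length. We need no assumption on the lengths, and we obtain near orthogonality by choosing the metric. That choice is a version of the radial isotropic position of Tyler \cite{Tyler}, Barthe \cite{Barthe} and Forster \cite{Forster}.

The connectedness of the circle is essential. For the Rademacher model we show in Theorem~\ref{rad} that the analogue of Theorem~\ref{main} holds when $\log|\CA|$ grows faster than $\log N/\log\log N$, and fails for some sets with $\log|\CA|\ge\frac13\log N/\log\log N$. We do not know whether a large constant multiple of $\log N/\log\log N$ suffices in that model.

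Section~\ref{sec:mart} constructs the martingale, and Section~\ref{sec:form} chooses the covariance. In Section~\ref{sec:app} we combine these to prove Theorem~\ref{general}, and deduce Theorem~\ref{main} and Corollaries~\ref{kfree} and~\ref{reps}. Corollary~\ref{short} is proved in Section~\ref{sec:short}, and Theorem~\ref{sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:rad} treats the Rademacher model.

\section{A continuous martingale on the torus}\label{sec:mart}

We use only basic stochastic calculus, namely It\^o's formula and optional stopping (see \cite{RY}). The following standard lemma takes the place of McLeish's theorem. We write $\langle M\rangle$ for the quadratic variation of $M$, with $\langle M\rangle_0=0$.

\begin{lemma}\label{mart}
Let $(M_s)_{0\le s\le T}$ be a bounded, continuous, real martingale, and let $\sigma\ge0$. Then
$$
\big|\E[e^{iM_T}]-e^{-\sigma^2/2}\,\E[e^{iM_0}]\big|\le\tfrac12\,\E\big|\langle M\rangle_T-\sigma^2\big|.
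$$
\end{lemma}

\begin{proof}
Continue $M$ past time $T$ by adding an independent standard Brownian motion, so that $\langle M\rangle_s=\langle M\rangle_T+s-T$ for $s\ge T$. Let $\zeta$ be the first time at which $\langle M\rangle$ equals $\sigma^2$. This is a stopping time, and $\zeta\le T+\sigma^2$. By It\^o's formula, both
$$
\exp\big(iM_s+\tfrac12\langle M\rangle_s\big)\qquad\text{and}\qquad e^{iM_s}+\frac12\int_0^se^{iM_r}\,d\langle M\rangle_r
$$
are local martingales. The first is bounded up to time $\zeta$, and so $\E[e^{iM_\zeta}]=e^{-\sigma^2/2}\E[e^{iM_0}]$. The second is dominated on $[0,T+\sigma^2]$ by the integrable variable $1+\langle M\rangle_T+\sigma^2$, so it has the same expectation at the times $T$ and $\zeta$. Hence
$$
\big|\E[e^{iM_T}]-\E[e^{iM_\zeta}]\big|\le\tfrac12\,\E\big|\langle M\rangle_T-\langle M\rangle_\zeta\big|,
$$
which is the required bound.
\end{proof}

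Let $\Lambda$ be a finite subset of $\Z^d$, and let $Q$ be a real positive semidefinite symmetric $d\times d$ matrix. Write $Q(u,v)=u^{\mathsf T}Qv$ and $Q(u)=Q(u,u)$, and put
$$
\Lambda_0=\Lambda\cap\ker Q,\qquad\Lambda_1=\Lambda\setminus\Lambda_0=\{u\in\Lambda:\ Q(u)>0\}.
$$
For $u,v\in\Lambda_1$ define
\begin{equation}\label{kappa}
\kappa(u,v)=\frac{|Q(u,v)|}{\sqrt{Q(u)Q(v)}}\in[0,1].
\end{equation}

\begin{proposition}\label{torus}
Let $c_u$ $(u\in\Lambda)$ be complex numbers, and put
$$
F(\theta)=\re\sum_{u\in\Lambda}c_ue^{iu\cdot\theta},\qquad F_0(\theta)=\re\sum_{u\in\Lambda_0}c_ue^{iu\cdot\theta},\qquad\sigma^2=\frac12\sum_{u\in\Lambda_1}|c_u|^2.
$$
If $\theta$ is uniform on $(\R/2\pi\Z)^d$, then
$$
\big|\E[e^{iF(\theta)}]-e^{-\sigma^2/2}\,\E[e^{iF_0(\theta)}]\big|\le\tfrac14\big(\sqrt{\Delta_+}+\sqrt{\Delta_-}\big),
$$
where
$$
\Delta_+=\sum_{\ell\in\Z^d}\Big(\sum_{\substack{u,v\in\Lambda_1\\u+v=\ell}}\kappa(u,v)|c_uc_v|\Big)^2,\qquad
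\Delta_-=\sum_{\ell\neq0}\Big(\sum_{\substack{u,v\in\Lambda_1\\u-v=\ell}}\kappa(u,v)|c_uc_v|\Big)^2.
$$
\end{proposition}

\begin{proof}
Let $W$ be a standard Brownian motion in $\R^d$, independent of $\theta$, and put $\theta_s=\theta+Q^{1/2}W_s$. Each $\theta_s$ is uniform on the torus. Fix $T>0$, and for $0\le s\le T$ define
$$
M_s=\sum_{u\in\Lambda}e^{-(T-s)Q(u)/2}\re\big(c_ue^{iu\cdot\theta_s}\big).
$$
Then $M_T=F(\theta_T)$ has the same law as $F(\theta)$, while $M_0$ tends uniformly to $F_0(\theta)$ as $T\to\infty$. It\^o's formula gives
$$
dM_s=-\sum_{u\in\Lambda_1}e^{-(T-s)Q(u)/2}\im\big(c_ue^{iu\cdot\theta_s}\big)\,(Q^{1/2}u)\cdot dW_s.
$$
Thus $M$ is a bounded continuous martingale for the filtration generated by $\theta$ and $W$, and
$$
\langle M\rangle_T=\sum_{u,v\in\Lambda_1}\int_0^TK_{u,v}(s)\im\big(c_ue^{iu\cdot\theta_s}\big)\im\big(c_ve^{iv\cdot\theta_s}\big)\,ds,
$$
where $K_{u,v}(s)=Q(u,v)e^{-(T-s)(Q(u)+Q(v))/2}$. Whatever the sizes of $Q(u)$ and $Q(v)$, we have
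\begin{equation}\label{kernel}
\int_0^T|K_{u,v}(s)|\,ds\le\frac{2|Q(u,v)|}{Q(u)+Q(v)}\le\kappa(u,v).
\end{equation}

Since $\im z\im w=\frac12\re(z\overline w-zw)$, we may write
\begin{equation}\label{qv}
\langle M\rangle_T=\frac12\sum_{u\in\Lambda_1}|c_u|^2\big(1-e^{-TQ(u)}\big)+\frac12\re(D_--D_+),
\end{equation}
with
\begin{align*}
D_+&=\sum_{u,v\in\Lambda_1}c_uc_v\int_0^TK_{u,v}(s)e^{i(u+v)\cdot\theta_s}\,ds,\\
D_-&=\sum_{\substack{u,v\in\Lambda_1\\u\ne v}}c_u\overline{c_v}\int_0^TK_{u,v}(s)e^{i(u-v)\cdot\theta_s}\,ds.
\end{align*}
Condition on the whole path $W$. Then $D_\pm$ is a trigonometric polynomial in $\theta$. By \eqref{kernel}, the pair $(u,v)$ contributes at most $\kappa(u,v)|c_uc_v|$ in absolute value to the coefficient of $e^{i(u\pm v)\cdot\theta}$. Parseval's identity therefore gives $\E|D_\pm|^2\le\Delta_\pm$. By \eqref{qv},
$$
\limsup_{T\to\infty}\E\big|\langle M\rangle_T-\sigma^2\big|\le\tfrac12\big(\sqrt{\Delta_+}+\sqrt{\Delta_-}\big).
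$$
Apply Lemma~\ref{mart} and let $T\to\infty$.
\end{proof}

\section{Choosing the quadratic form}\label{sec:form}

We now find a matrix $Q$ with a small kernel for which $\kappa$ is small on average. The first lemma is a variant of the results of \cite{Tyler,Barthe,Forster}. The penalized functional in its proof is the one that defines the regularized Tyler estimator in statistics \cite{OT}. We give a direct proof of the form we need.

\begin{lemma}\label{isotropic}
Let $y_1,\dots,y_J$ be non-zero vectors in $\R^m$, not necessarily distinct, with weights $w_j\ge0$. Suppose that $\rho>0$ and that
\begin{equation}\label{spread}
\sum_{j:\ y_j\in U}w_j\le\rho\dim U
\end{equation}
for every subspace $U$. Then there is a positive definite symmetric matrix $P$ such that
$$
\sum_{j}w_j\frac{P(y_j,x)^2}{P(y_j)}\le2\rho\,P(x)\qquad\text{for all }x\in\R^m.
$$
\end{lemma}

\begin{proof}
For positive definite symmetric $P$, with eigenvalues $\lambda_1\le\dots\le\lambda_m$, put
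$$
\Phi(P)=\sum_jw_j\log P(y_j)-2\rho\log\det P+\tr P.
$$
We first show that $\Phi$ attains its infimum.

Given $P$, list the $y_j$ in non-decreasing order of $P(y_j)$. Let $z_1,\dots,z_r$ be those which have $P(y_j)<1$ and do not lie in the span of their predecessors. For $0<s<1$, every $y_j$ with $P(y_j)\le s$ lies in the span of the $z_i$ with $P(z_i)\le s$. Thus \eqref{spread} gives
$$
\sum_{j:\ P(y_j)\le s}w_j\le\rho\,\#\{i:\ P(z_i)\le s\}.
$$
Integrating against $ds/s$ over $(0,1)$, we obtain
$$
\sum_jw_j\log P(y_j)\ge\sum_{j:\ P(y_j)<1}w_j\log P(y_j)\ge\rho\log\prod_{i\le r}P(z_i).
$$
Let $c\in(0,1]$ be a lower bound for the Euclidean Gram determinants of all linearly independent subfamilies of the $y_j$; it does not depend on $P$. By interlacing, the compression of $P$ to any $r$-dimensional subspace has determinant at least $\lambda_1\cdots\lambda_r$. Together with Hadamard's inequality this gives
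$$
\prod_{i\le r}P(z_i)\ge\det\big(P(z_i,z_j)\big)_{i,j\le r}\ge c\,\lambda_1\cdots\lambda_r\ge c\prod_{i\le m}\min(1,\lambda_i).
$$
Consequently
$$
\Phi(P)\ge\rho\log c+\sum_{i\le m}\big(\rho\log\min(1,\lambda_i)-2\rho\log\lambda_i+\lambda_i\big).
$$
Each summand is bounded below, and tends to infinity as $\lambda_i\to0$ or $\lambda_i\to\infty$. Hence $\Phi$ has a minimum at some positive definite $P$.

At this $P$ the derivative of $\Phi$ in the direction of any symmetric matrix $H$ vanishes, so that
$$
\sum_jw_j\frac{y_j^{\mathsf T}Hy_j}{P(y_j)}=2\rho\tr(P^{-1}H)-\tr H.
$$
Take $H=(Px)(Px)^{\mathsf T}$. The left side is then the sum in the lemma, and the right side is $2\rho P(x)-|Px|^2\le2\rho P(x)$.
\end{proof}

Hypothesis \eqref{spread} can always be arranged by passing to a quotient.

\begin{proposition}\label{form}
Let $\Lambda\subset\Z^d$ be finite, with non-negative weights $w_u$ of sum $1$, and let $R>0$. There is a positive semidefinite symmetric matrix $Q$ with $\dim\ker Q\le R$ such that, in the notation \eqref{kappa},
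$$
\sum_{u,v\in\Lambda_1}w_uw_v\,\kappa(u,v)^2\le\frac2R.
$$
\end{proposition}

\begin{proof}
For a subspace $V$ of $\R^d$, let $w(V)$ be the total weight of $\Lambda\cap V$. The quantity $w(V)-(\dim V)/R$ takes finitely many values; choose $V$ to maximize it. Comparison with the zero subspace shows that $\dim V\le R$. If $\Lambda\subset V$, any positive semidefinite $Q$ with kernel $V$ will do.

Otherwise consider the images in $\R^d/V$ of the vectors of $\Lambda\setminus V$, with their weights. For every subspace $V'\supset V$, maximality gives
$$
w(V')-w(V)\le\frac1R\dim(V'/V).
$$
So these images satisfy \eqref{spread} with $\rho=1/R$. Let $Q$ be the pullback to $\R^d$ of the form given by Lemma~\ref{isotropic}. Its kernel is $V$, and $\sum_{u\in\Lambda_1}w_u\kappa(u,v)^2\le2/R$ for each $v\in\Lambda_1$. Multiply by $w_v$ and sum over $v$.
\end{proof}

\section{Application to Steinhaus sums: Proof of Theorem~\ref{main}}\label{sec:app}

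Let $\CA$ be a finite set of natural numbers composed of the primes $p_1,\dots,p_d$. For $n\in\CA$, let $\bv(n)\in\Z^d$ be its vector of exponents. The rank of a subset $\CB$ is the dimension of the real span of $\bv(\CB)$. For a complex random variable $Z$ we abbreviate
$$
\varphi_Z=\E\big[e^{it_1\re Z+it_2\im Z}\big],\qquad t^2=\tfrac12(t_1^2+t_2^2).
$$
A standard complex Gaussian has $\varphi_Z=e^{-t^2/2}$. All implied constants in this section are absolute.

\begin{theorem}\label{general}
Let $a_n$ $(n\in\CA)$ be complex numbers with $\sum|a_n|^2=1$, and put
$$
Z=\sum_{n\in\CA}a_nf(n),\qquad\CE=\sum_{\substack{m_1m_2=n_1n_2\\ \{m_1,m_2\}\ne\{n_1,n_2\}}}|a_{m_1}a_{m_2}a_{n_1}a_{n_2}|.
$$
For every $R>0$ there is a set $\CB\subset\CA$ of rank at most $R$ with the following property. If $Y=\sum_{n\in\CB}a_nf(n)$ and $\beta=\sum_{n\in\CB}|a_n|^2$, then for all real $t_1,t_2$,
$$
\varphi_Z=e^{-(1-\beta)t^2/2}\,\varphi_Y+O\Big(t^2\min\Big(\frac1R+\CE,\ \frac{g(\CA)}R\Big)^{1/2}\Big).
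$$
\end{theorem}

\begin{proof}
We may realize $f(n)$ as $e^{i\bv(n)\cdot\theta}$, with $\theta$ uniform on the torus. Apply Proposition~\ref{form} to $\Lambda=\bv(\CA)$ with the weights $|a_n|^2$, and let $\CB$ consist of the $n\in\CA$ with $\bv(n)\in\ker Q$. Then $\CB$ has rank at most $R$, and $1\notin\CA\setminus\CB$. Writing $\kappa(m,n)$ for $\kappa(\bv(m),\bv(n))$, we have
\begin{equation}\label{angle}
\sum_{m,n\in\CA\setminus\CB}\kappa(m,n)^2|a_ma_n|^2\le\frac2R.
\end{equation}

Now use Proposition~\ref{torus} with $c_{\bv(n)}=(t_1-it_2)a_n$. Here $F=t_1\re Z+t_2\im Z$, the function $F_0$ is the same expression in $Y$, and $\sigma^2=(1-\beta)t^2$. We obtain
$$
\big|\varphi_Z-e^{-(1-\beta)t^2/2}\varphi_Y\big|\le\tfrac12t^2\big(\sqrt{\Sigma_+}+\sqrt{\Sigma_-}\big),
$$
where, with $m$ and $n$ running over $\CA\setminus\CB$,
$$
\Sigma_+=\sum_{q\ne1}\Big(\sum_{mn=q}\kappa(m,n)|a_ma_n|\Big)^2,\qquad
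\Sigma_-=\sum_{q\ne1}\Big(\sum_{m/n=q}\kappa(m,n)|a_ma_n|\Big)^2.
$$
Each inner sum has at most $g(\CA)$ terms, so the Cauchy--Schwarz inequality and \eqref{angle} give $\Sigma_\pm\le2g(\CA)/R$.

Alternatively, expand the squares. The sum $\Sigma_+$ runs over solutions of $mn=m'n'$. The diagonal solutions contribute at most twice the sum in \eqref{angle}, and the others contribute at most $\CE$ because $\kappa\le1$. The sum $\Sigma_-$ runs over solutions of $mn'=m'n$ with $m\ne n$. Such a solution is diagonal only if $(m',n')=(m,n)$, and so $\Sigma_-\le2/R+\CE$. Thus $\Sigma_\pm\le4/R+\CE$, which completes the proof.
\end{proof}

For unweighted sums, it remains only to know that subsets of small rank are small.

\begin{corollary}\label{sets}
Suppose that $|\CA|\ge2$, that $L\ge2$, and that for each $r$ every subset of $\CA$ of rank $r$ has at most $L^r$ elements. Put $\eta=\log L/\log|\CA|$, and let $\epsilon\ge0$ be such that $E_\times(\CA)\le(2+\epsilon)|\CA|^2$. Then
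$$
\varphi_{Z_\CA}=e^{-t^2/2}+O\Big((1+t^2)\min\big(\eta+\epsilon,\ g(\CA)\eta\big)^{1/2}\Big).
$$
\end{corollary}

\begin{proof}
Take $a_n=|\CA|^{-1/2}$ and $R=1/(2\eta)$ in Theorem~\ref{general}. Then $|\CB|\le L^R=|\CA|^{1/2}$, so that $\beta\le|\CA|^{-1/2}\ll\eta$. Also $\CE\le\epsilon+1/|\CA|\ll\epsilon+\eta$. Since $\E|Y|^2=\beta$, we have $\varphi_Y=1+O(|t|\sqrt\beta)$, and clearly $e^{-(1-\beta)t^2/2}=e^{-t^2/2}+O(t^2\sqrt\beta)$. As $g(\CA)\ge1$, these errors are acceptable.
\end{proof}

We shall also use the following observation. If $\CS\subset\CA$ and $|\CS|\sim|\CA|$, then
\begin{equation}\label{subset}
\E|Z_\CA-Z_\CS|^2=2-2\sqrt{|\CS|/|\CA|}\to0,
\end{equation}
so $\CA$ satisfies the central limit theorem whenever $\CS$ does.

\begin{proof}[Proof of Corollary~\ref{kfree}]
An $r$-dimensional subspace of $\R^d$ projects injectively onto some set of $r$ coordinates. It therefore contains at most $k^r$ points of $\{0,\dots,k-1\}^d$, and Corollary~\ref{sets} applies with $L=k$. For the last assertion, apply the estimate to $\CS$ with $k=2$, and use L\'evy's continuity theorem and \eqref{subset}.
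\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{reps}]
No integer in $[1,N]$ is divisible by the $k$-th power of a prime when $k=1+\lfloor\log N/\log2\rfloor$. So Corollary~\ref{sets} applies to subsets of $[1,N]$ with $\log L\ll\log\log N$. In Theorem~\ref{main} we apply it to $\CS$, for which $\eta+\epsilon\to0$, and then use \eqref{subset}. In Corollary~\ref{reps} we apply it to $\CA$, for which $g(\CA)\eta\to0$.
\end{proof}

\section{Subsets of short intervals: Proof of Corollary~\ref{short}}\label{sec:short}

Distinct integers that are close together have exponent vectors that are far apart. This gives a bound for subsets of given rank which is independent of $x$.

\begin{lemma}\label{packing}
Let $x\ge2$, $\delta>0$ and $1\le y\le x^{1-\delta}$. A set of integers in $[x,x+y]$ of rank $r$ has at most $(1+2/\delta)^r$ elements. Moreover, every set of integers $\CA\subset[x,x+y]$ has $g(\CA)\le2+y^2/x$.
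\end{lemma}

\begin{proof}
Give $\R^d$ the norm $\|u\|_*=\sum_j|u_j|\log p_j$. For $n$ in the interval we have $\|\bv(n)\|_*=\log n\le2\log x$. For distinct $m,n$ in the interval we have $\gcd(m,n)\le y$, and so
$$
\|\bv(m)-\bv(n)\|_*=\log\frac{mn}{\gcd(m,n)^2}\ge2\delta\log x.
$$
The open balls of radius $\delta\log x$ about the exponent vectors are thus disjoint, and lie in the ball of radius $(2+\delta)\log x$ about the origin. Comparing volumes within the $r$-dimensional span gives the first claim.

Suppose that $m/n=a/b\ne1$ in lowest terms. Then $a=m/\gcd(m,n)\ge x/y$, and $m$ is a multiple of $a$. This leaves at most $1+y^2/x$ choices for $(m,n)$. If instead $mn=q$, then
$$
0\le m+n-2\sqrt q=(\sqrt m-\sqrt n)^2\le\frac{y^2}{4x}.
$$
There are at most $1+y^2/(4x)$ possible values of $m+n$, and each gives at most two pairs $(m,n)$.
\end{proof}

Part (1) of Corollary~\ref{short} follows from Corollary~\ref{sets}, applied to $\CS$ with $L=1+2/\delta$, together with \eqref{subset}. In part (2) we may take $\delta=\frac13$ once $x$ is large. Then $L=7$ and $g(\CA)=O(1)$, so Corollary~\ref{sets} applies again.

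For part (3), choose integers $k\to\infty$ with $k\le x^{1/10}$ and $k^2\sqrt x=o(y)$. Put $u=\lfloor\sqrt x/k\rfloor$ and $v=\lceil x/u\rceil\sim k\sqrt x$, and let
$$
\mathcal U=\{u+1,\dots,u+k\},\qquad\mathcal V=\{v+1,\dots,v+k\},\qquad\CA=\mathcal U\cdot\mathcal V.
$$
For $1\le i,j\le k$ we have $0<(u+i)j<v$, so division with remainder by $v$ shows that the products $(u+i)(v+j)$ are distinct. They lie between $x$ and $x+O(k^2\sqrt x)$. Thus $\CA\subset[x,x+y]$ and $Z_\CA=Z_{\mathcal U}Z_{\mathcal V}$.

By part (2), both $\mathcal U$ and $\mathcal V$ satisfy the central limit theorem. Suppose that $\CA$ does too. A subsequential limit of $(Z_{\mathcal U},Z_{\mathcal V})$ is then a pair $(G_1,G_2)$ such that $G_1$, $G_2$ and $G_1G_2$ are all standard complex Gaussians. But such a Gaussian $G$ has $\E\log|G|^2=\int_0^\infty e^{-s}\log s\,ds=-\gamma$, where $\gamma$ is Euler's constant. We would obtain $-\gamma=-2\gamma$, a contradiction.

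\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}

We construct sets for which $Z_\CA$ is a theta sum in several variables. Such sums are known to have non-Gaussian limit laws: see Jurkat and Van Horne \cite{JVH} and Marklof \cite{Marklof} for one variable, and Griffin, Marklof and Osman \cite{GMO} for precise tail asymptotics in several variables. We need only a crude lower bound for the tail, which we prove directly.

Fix an integer $d>2K$. In this section implied constants may depend on $d$, we write $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to the nearest integer. Fix distinct primes $p_i$ $(1\le i\le d)$ and $p_{ij}$ $(1\le i\le j\le d)$, with product $P$. Put $X=\lfloor(\log N/\log P)^{1/2}\rfloor$ and $\mathcal X=\{1,\dots,X\}^d$, and let $\CA$ consist of the integers
$$
n(x)=\prod_ip_i^{x_i}\prod_{i\le j}p_{ij}^{x_ix_j},\qquad x\in\mathcal X.
$$
These are at most $P^{X^2}\le N$, and $|\CA|=X^d\ge(\log N)^K$ for large $N$.

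If $n(x)n(y)=n(x')n(y')$, then $x+y=x'+y'$ and $xx^{\mathsf T}+yy^{\mathsf T}=x'x'^{\mathsf T}+y'y'^{\mathsf T}$. It follows that $(x-y)(x-y)^{\mathsf T}=(x'-y')(x'-y')^{\mathsf T}$. Hence $x-y=\pm(x'-y')$ and $\{x,y\}=\{x',y'\}$. So $\CA$ is a Sidon set, and $Z=Z_\CA$ satisfies $\E|Z|^4\le2$.

Let $\Omega$ be a symmetric $d\times d$ matrix whose entries on and above the diagonal are independent and uniform on $[0,2]$. Let $\xi$ be uniform on $[0,1]^d$ and independent of $\Omega$. We may take $f(p_i)=e(\xi_i)$, $f(p_{ii})=e(\Omega_{ii}/2)$, and $f(p_{ij})=e(\Omega_{ij})$ for $i<j$. Then
$$
Z=X^{-d/2}\sum_{x\in\mathcal X}e\big(\tfrac12x^{\mathsf T}\Omega x+\xi\cdot x\big).
$$

Let $\delta>0$ be small in terms of $d$, and let $X$ be large in terms of $d$ and $\delta$. Let $\CH$ be the set of primitive integer vectors in $[\delta X,2\delta X]^d$. Since $d\ge2$, we have $|\CH|\asymp(\delta X)^d$. Put $\eta=\delta/X$, and for $h\in\CH$ let $E_h$ be the event that every coordinate of $\Omega h$ is within $\eta$ of an integer.

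\begin{lemma}\label{resonance}
The probability that some $E_h$ occurs is $\gg\delta^{2d}$.
\end{lemma}

\begin{proof}
The reduction of $\Omega$ modulo $1$ is uniform on the torus of symmetric matrices. The map $\Omega\mapsto\Omega h$ has integer coefficients and maps the real symmetric matrices onto $\R^d$. Hence $\Omega h$ is uniform modulo $1$, and $\P(E_h)=(2\eta)^d$.

Distinct $h,h'\in\CH$ are linearly independent. By a change of basis, the map $\Omega\mapsto(\Omega h,\Omega h')$ sends the real symmetric matrices onto the hyperplane of $(y,y')$ with $y\cdot h'=y'\cdot h$. Modulo $1$, its image is therefore a subtorus of dimension $2d-1$ of
$$
G=\{(y,y')\in(\R/\Z)^{2d}:\ y\cdot h'-y'\cdot h=0\}.
$$
The group $G$ is connected because $(h',-h)$ is primitive, so $(\Omega h,\Omega h')$ is uniform on $G$. On $G$, the $2d-1$ coordinates other than $y_1$ are independent and uniform. Given these, $y_1$ is uniform on a set of $h_1'$ equally spaced points. At most one of these points is within $\eta$ of $0$, since $2\eta h'_1\le4\delta^2<1$. Therefore
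$$
\P(E_h\cap E_{h'})\le\frac{(2\eta)^{2d-1}}{h_1'}\le\frac{(2\eta)^{2d}}{\delta^2}.
$$
Put $\mu=|\CH|(2\eta)^d\asymp\delta^{2d}$. By Bonferroni's inequality the probability in question is at least $\mu-\mu^2/\delta^2$. Since $d\ge2$, this is at least $\mu/2$ for small $\delta$.
\end{proof}

Fix $\Omega$ and $h$ such that $E_h$ occurs, and regard $Z$ as a function of $\xi$, so that $\int|Z|^2d\xi=1$. We show that most of this integral comes from a small set. Put $\phi(\xi)=\xi\cdot h+\frac12h^{\mathsf T}\Omega h$. By orthogonality,
$$
\int|Z|^2e(-\phi(\xi))\,d\xi=X^{-d}\sum_{x,\,x+h\in\mathcal X}e(x^{\mathsf T}\Omega h)=1+O(\delta).
$$
Here we used that $\|x^{\mathsf T}\Omega h\|\le d\delta$, and that the sum has at least $(1-2\delta)^dX^d$ terms. Since $1-\cos2\pi\phi\ge8\|\phi\|^2$, there is a constant $C_0=C_0(d)>0$ with
$$
\int|Z|^2\|\phi(\xi)\|^2\,d\xi\le\frac{C_0\delta}4.
$$
Thus the set where $\|\phi(\xi)\|\le\sqrt{C_0\delta}$ contributes at least $\frac34$ to $\int|Z|^2d\xi$. This set has measure at most $2\sqrt{C_0\delta}$.

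Given a large $\lambda$, choose $\delta$ so that $8\lambda^2\sqrt{C_0\delta}=1$. The part of the above set on which $|Z|<\lambda$ then contributes at most $\frac14$, and so $\int_{|Z|\ge\lambda}|Z|^2d\xi\ge\frac12$. Averaging over $\Omega$ and using Lemma~\ref{resonance}, we find for all large $N$ that
$$
\E\big[|Z|^2\,\mathbf 1_{|Z|\ge\lambda}\big]\gg\delta^{2d}\gg\lambda^{-8d}.
$$
As $\E|Z|^4\le2$, the Cauchy--Schwarz inequality gives $\P(|Z|\ge\lambda)\gg\lambda^{-16d}$. For a standard complex Gaussian this probability is $e^{-\lambda^2}$, which is smaller when $\lambda$ is large. This proves Theorem~\ref{sharp}.

\section{The Rademacher model}\label{sec:rad}

Now let $f$ be multiplicative and supported on square-free integers, with the $f(p)$ independent and uniform on $\{-1,1\}$. For a set $\CS$ of square-free integers, let $E_\square(\CS)$ count the quadruples in $\CS^4$ whose product is a square. Of these, $3|\CS|^2-2|\CS|$ are \emph{paired}, meaning that they consist of two pairs of equal entries. The first part of the next theorem is stated in \cite[Theorem 9.1]{SX} under the condition \eqref{oldsize}.

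\begin{theorem}\label{rad}
Let $f$ be a Rademacher random multiplicative function.

(1) Let $\CA\subset[1,N]$ consist of square-free integers, with
$$
\frac{\log|\CA|}{\log N/\log\log N}\to\infty.
$$
Suppose that some $\CS\subset\CA$ has $|\CS|\sim|\CA|$ and $E_\square(\CS)=(3+o(1))|\CS|^2$. Then $Z_\CA$ converges in distribution to a standard real Gaussian.

(2) For all large $N$ there is a set $\CA\subset[1,N]$ of square-free integers with
$$
|\CA|\ge\exp\Big(\frac{\log N}{3\log\log N}\Big),\qquad E_\square(\CA)=3|\CA|^2-2|\CA|,
$$
such that $Z_\CA^2$ is always an integer. In particular $Z_\CA$ does not converge to a standard real Gaussian.
\end{theorem}

\begin{proof}
For (1) we use the quantitative form of McLeish's theorem in \cite[Theorem 2.3]{SX}. It states that a finite real martingale difference sequence $X_j$ with finite fourth moments satisfies, for real $t$,
\begin{equation}\label{mcleish}
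\E\big[e^{it\sum_jX_j}\big]-e^{-t^2/2}\ll e^{t^2}\Big(\sum_j\E X_j^4\Big)^{1/4}+e^{t^2}\Big(\E\Big(\sum_jX_j^2-1\Big)^2\Big)^{1/2}.
\end{equation}

Fix $0<\epsilon<1$, and call a prime \emph{popular} if it divides more than $\epsilon|\CS|$ elements of $\CS$. For large $N$ each element has at most $2\log N/\log\log N$ prime factors. So the number $k$ of popular primes is at most $2\epsilon^{-1}\log N/\log\log N$. At most $2^k=o(|\CS|)$ elements of $\CS$ have only popular prime factors; let $\CS'$ consist of the others.

Let $\CS_p$ be the set of elements of $\CS'$ whose largest unpopular prime factor is $p$, and put $X_p=|\CS'|^{-1/2}\sum_{n\in\CS_p}f(n)$. Then $X_p$ is $f(p)$ times a function of the values of $f$ at the popular primes and at the primes below $p$. Hence the $X_p$ form a martingale difference sequence as $p$ runs through the unpopular primes up to $N$ in increasing order. Their sum is $Z_{\CS'}$.

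We have $|\CS_p|\le\epsilon|\CS|$, and $\CS$ contains only $o(|\CS|^2)$ unpaired quadruples with square product. Also
$$
\sum_pX_p^2-1=\frac1{|\CS'|}\sum_p\ \sum_{\substack{m,n\in\CS_p\\m\ne n}}f(m)f(n).
$$
Expanding, and separating the paired quadruples, we find that both $\sum_p\E X_p^4$ and $\E(\sum_pX_p^2-1)^2$ are at most
$$
\frac3{|\CS'|^2}\sum_p|\CS_p|^2+o(1)\le3\epsilon+o(1).
$$
The identity \eqref{subset} holds in this model too. With \eqref{mcleish} it gives
$$
\limsup_{N\to\infty}\big|\E[e^{itZ_\CA}]-e^{-t^2/2}\big|\ll e^{t^2}\epsilon^{1/4},
$$
and we let $\epsilon\to0$.

For (2) we use a classical construction from coding theory (see Gold \cite{Gold}). Let $m$ be the largest odd integer for which the product $D$ of the first $2m$ primes is at most $N$. By the prime number theorem, $2m\sim\log N/\log\log N$. Put $q=2^m$. Identify $\F_q^2$ linearly with $\F_2^{2m}$, and hence with the divisors of $D$. Let $\CA$ correspond to $\{(x,x^3):x\in\F_q\}$. Then $|\CA|=2^m$, which is large enough since $\frac12\log2>\frac13$.

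A quadruple with square product corresponds to a solution of $x_1+x_2=x_3+x_4=h$ and $x_1^3+x_2^3=x_3^3+x_4^3$. If $h=0$ it is paired. If $h\ne0$, the identity $x_1^3+x_2^3=h^3+hx_1x_2$ gives $x_1x_2=x_3x_4$, so that $\{x_1,x_2\}=\{x_3,x_4\}$. This proves the formula for $E_\square(\CA)$.

On the divisors of $D$, each realization of $f$ is a character of $\F_2^{2m}$. Thus $Z_\CA=q^{-1/2}\sum_x(-1)^{\ell(x)+\ell'(x^3)}$ for some $\F_2$-linear forms $\ell,\ell'$ on $\F_q$, and
$$
Z_\CA^2=\sum_{h\in\F_q}(-1)^{\ell(h)+\ell'(h^3)}\ \frac1q\sum_{x\in\F_q}(-1)^{\ell'(x^2h+xh^2)}.
$$
The last exponent is $\F_2$-linear in $x$, so the inner average is $0$ or $1$. Hence $Z_\CA^2$ is an integer.
\end{proof}

\begin{remark}\label{noorder}
The sets in part (2) are square-free multiplicative Sidon sets, so by Corollary~\ref{kfree} they do satisfy the central limit theorem in the Steinhaus model. Since $m$ is odd, $x\mapsto x^3$ permutes $\F_q$, and each prime factor of $D$ divides exactly half of the elements of $\CA$. Whatever the order in which these primes are revealed, the last martingale difference carries half of the variance. Such sets are therefore outside the scope of \cite[Corollary 3.2]{SX}, even after reordering the primes.
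\end{remark}

\end{document}
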